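\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\S}{\mathbb S}
\newcommand{\Sp}{{\mathbb S}_+}
\newcommand{\Sbot}{{\mathbb S}^\bot}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ii}{{\rm i}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Dom}{\omega\cdot\partial_\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mB}{\mathcal B}
\newcommand{\mD}{\mathcal D}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\mR}{\mathcal R}
\newcommand{\mW}{\mathcal W}
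\newcommand{\fx}{\mathfrak x}
\newcommand{\ta}{\mathtt a}
\newcommand{\tb}{\mathtt b}
\newcommand{\tn}{\mathtt n}
\newcommand{\err}{{\rm err}}

\begin{document}

\title{\bf A short proof of the persistence of large KAM tori\\
under quasi-linear perturbations of KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Berti, Kappeler and Montalto showed that most finite gap tori of the periodic
KdV equation, whatever their size, survive small quasi-linear Hamiltonian
perturbations and remain linearly stable. We give a short proof of this theorem.
It consists of a single Newton iteration in the physical variables, and it uses
neither pseudo-differential calculus nor normal form coordinates near the tori.

\tableofcontents

\section{Introduction}

The Korteweg-de Vries (KdV) equation $\pa_tu=-\pa_x^3u+6u\pa_xu$ on
$\T_1:=\R/\Z$ has invariant tori of every finite dimension and of every size,
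filled by finite gap solutions. Berti, Kappeler and Montalto \cite{BKM} proved
that most of these tori persist under Hamiltonian perturbations which contain as
many derivatives as the equation itself. The purpose of this paper is to obtain
their theorem by a much shorter argument.

The perturbed equation is
\begin{equation}\label{pde}
\pa_tu=\pa_x\nabla H_\e(u),\qquad
H_\e(u):=\int_{\T_1}\tfrac12u_x^2+u^3+\e f(x,u,u_x)\,dx ,
\end{equation}
where $\nabla$ is the $L^2$-gradient. It is posed on the Sobolev spaces $H^s_0$
of real functions on $\T_1$ with zero mean, which carry the symplectic form
$$
\mW(g,h):=\int_{\T_1}(\pa_x^{-1}g)\,h\,dx .
$$
{\em $\Sp$-gap potentials.}
Fix a set $\Sp$ of $d\ge1$ positive integers, and put $\S:=\Sp\cup(-\Sp)$ and
$\Sbot:=\Z\setminus(\S\cup\{0\})$. The $\Sp$-gap potentials $q(\ph,x;\nu)$ are
parametrized by angles $\ph\in\T^d:=(\R/2\pi\Z)^{\Sp}$ and actions
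$\nu\in\R^{\Sp}_{>0}$, see Section \ref{sec:kdv}. The function
$q(-\om^{kdv}(\nu)t,x;\nu)$ solves KdV, where $\om^{kdv}(\nu)\in\R^d$ is the
vector of KdV frequencies. Let $\Xi\subset\R^{\Sp}_{>0}$ be a compact set at each
point of which $\om^{kdv}$ is a local diffeomorphism. The parameter sets of
\cite{BKM} are of this kind.
\\[1mm]
{\em Linear stability.}
We call a quasi-periodic solution $u(\om t,x)$ linearly stable if the linearized
equation $\pa_th=\pa_x\,d\nabla H_\e(u(\om t,\cdot))[h]$ takes the form
\begin{equation}\label{stab}
\dot\psi=y+\Theta(\om t)[z],\qquad \dot y=0,\qquad
\dot z_j=\ii\mu_jz_j,\quad \mu_j\in\R,\ j\in\Sbot ,
\end{equation}
in linear coordinates $(\psi,y,z)\in\C^d\times\C^d\times\C^{\Sbot}$ on the
complexified phase space, depending on $\ph=\om t$, with the following properties.
The tangent space of the torus is $\{y=0,\,z=0\}$. For each $s\ge0$ the norm
$\|h\|_{H^s}$ is equivalent to $|\psi|+|y|+(\sum|j|^{2s}|z_j|^2)^{1/2}$, and
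$\Theta(\ph):\ell^2\to\C^d$ is bounded, both uniformly in $\ph$. Thus the
components of $h$ transverse to the torus stay bounded in $H^s$ for all times.
This is the notion used in \cite{BBM2}.

\begin{theorem}\label{main}
Let $f\in C^\infty(\T_1\times\R\times\R,\R)$ and $\bar s>(d+1)/2$. There is
$\e_0>0$ such that for each $\e\in(0,\e_0)$ there is a compact set
$\Xi_\e\subseteq\Xi$, with
$$
\lim_{\e\to0}|\Xi\setminus\Xi_\e|=0,
$$
for which the following holds. For every $\nu\in\Xi_\e$, equation \eqref{pde} has
a linearly stable quasi-periodic solution $u_\e(\om t,x;\nu)$ with frequency vector
$\om=-\om^{kdv}(\nu)$ and $u_\e(\cdot,\cdot\,;\nu)\in C^\infty(\T^d\times\T_1)$.
Moreover
$$
\lim_{\e\to0}\ \sup_{\nu\in\Xi_\e}
\|u_\e(\cdot,\cdot\,;\nu)-q(\cdot,\cdot\,;\nu)\|_{H^{\bar s}(\T^d\times\T_1)}=0 .
$$
\end{theorem}

Two remarks are in order.
\begin{description}
\item (R1) Theorem \ref{main} contains Theorem 1.1 of \cite{BKM}, which asserts
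the same for some $\bar s$ and solutions in $H^{\bar s}$. As in that statement, no
rates of convergence are claimed.
\item (R2) We quote two things: standard properties of the Birkhoff coordinates
and frequencies of KdV (Theorem \ref{birkhoff}), and the fact that products,
compositions and inverses are smooth tame maps (Section \ref{sec:tame}). No KAM,
reducibility or Nash-Moser theorem is quoted, and no result of \cite{BKM} or
\cite{KM} is used.
\end{description}

\noindent
The relation to earlier work is as follows.
\begin{enumerate}
\item When $f$ does not depend on $u_x$, persistence of finite gap tori goes back
to Kuksin \cite{K} and Kappeler-P\"oschel \cite{KP}. The use of the Floquet
solutions of the linearized KdV equation comes from Kuksin \cite{K}, who builds on
work of Krichever.
\item Quasi-linear perturbations were first treated, for small solutions, by
Baldi-Berti-Montalto \cite{BBM1}, \cite{BBM2}. Steps 1 and 2 of Section
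\ref{sec:red} are their changes of variables, and the decay norms of Section
\ref{sec:spaces} are a variant of those used there.
\item The only earlier proof of Theorem \ref{main} known to us is that of
\cite{BKM}. It rests on the companion paper \cite{KM}, which constructs symplectic
coordinates with pseudo-differential expansions of every order. It then needs a
quantitative Egorov theorem, and a reducibility iteration inside each step of a
Nash-Moser iteration.
\item The treatment of the tangential directions through approximate isotropy is
classical, see \cite{LGJV}, \cite{BB}. A Newton method that corrects a torus
together with its Floquet frame is used in finite dimension in \cite{LV}, see also
\cite{CFH}. Selection rules for translation invariant operators are familiar from
the theory of traveling waves, see e.g.\ \cite{FG}. Truncation along a fast sequence
of scales follows Moser and Craig-Wayne \cite{CW}.
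\end{enumerate}

\noindent
{\em Ideas of the proof.}
In the variable $u$ the linearized operator $\mL$ is a differential operator, and
we keep it so for as long as possible.

First, two explicit changes of variables conjugate $\mL$ to the KdV operator
linearized at $q$, up to a constant vector field and a small {\em bounded}
remainder. Only then do we apply the differential of the Birkhoff map, and only at
$q$. It acts on a bounded remainder, so no expansion of it is needed. Its matrix
decays off the diagonal simply because the Birkhoff map commutes with translations
(Lemma \ref{floquet}).

Second, we never project onto the normal directions. We add to $\mL$ an operator of
finite rank which replaces the tangential Jordan block by a diagonal block with
distinct, real, nonzero eigenvalues. The result is a small perturbation of a
diagonal operator on the whole phase space, and an approximate inverse of $\mL$ is
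recovered from it in a few lines (Lemma \ref{inverse}). This resembles Wielandt's
deflation in linear algebra; we do not know of an earlier use in KAM theory.

Third, one iteration corrects the torus and the diagonalizing matrix together. The
matrix need not be symplectic: the Floquet exponents are shown to be imaginary at
the end.

\medskip
\noindent
{\em Notation.}
We write $e_j:=e^{2\pi\ii jx}$, $\la\ell,j\ra:=\max\{1,|\ell|,|j|\}$ and
$\la\ell\ra:=\la\ell,0\ra$. The average over $\ph$ is $\la\,\cdot\,\ra_\ph$. The
projector onto functions with zero mean in $x$ is $\Pi_0^\bot$, and
$\pa_x^{-1}e_j:=(2\pi\ii j)^{-1}e_j$ for $j\ne0$, $\pa_x^{-1}1:=0$. Inside an
operator, a function stands for multiplication by it. Linear operators and $\mW$
are extended complex (bi)linearly. The letter $n$ always ranges over $\Sp$. For a
row of functions $g=(g_n)$ and a vector $\psi$ we put $g\psi:=\sum g_n\psi_n$, and
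$\mW(h,g)$, $\mW(g,h)$ are column vectors.

\section{Preliminaries}

\subsection{Function spaces and linear operators}\label{sec:spaces}

Consider functions $g=\sum g_{\ell j}e^{\ii\ell\cdot\ph}e_j$ and $\ph$-dependent
matrices $A$, acting by
$Ae_{j'}=\sum_{\ell,j}A_{jj'}(\ell)e^{\ii\ell\cdot\ph}e_j$. For $s\ge0$ let
$$
\|g\|_s:=\sum_{\ell,j}\la\ell,j\ra^s|g_{\ell j}|,\qquad
\|A\|_s:=\sum_{\ell,k}\la\ell,k\ra^s\sup_{j-j'=k}|A_{jj'}(\ell)| .
$$
The norms $\|g\|_s$ dominate the $H^s$ norms, and they are equivalent to the $C^s$
norms up to a fixed loss of derivatives. Let $\mathscr M$ be the space of matrices
for which all the norms are finite. Multiplication by $g$ has norm $\|g\|_s$. Let
$g\otimes g'$ be the operator $h\mapsto g\int g'h\,dx$. The usual convolution
inequality gives, for $B$ a matrix or a function,
\begin{equation}\label{prod}
\begin{aligned}
\|AB\|_s&\le C_s(\|A\|_s\|B\|_0+\|A\|_0\|B\|_s),\\
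\|g\otimes g'\|_s&\le C_s(\|g\|_s\|g'\|_0+\|g\|_0\|g'\|_s),\\
\|A^k\|_s&\le k^{s+1}\|A\|_s\|A\|_0^{k-1}.
\end{aligned}
\end{equation}
Also $\|[\pa_x,A]\|_s+\|[\pa_{\ph_n},A]\|_s\le C\|A\|_{s+1}$, and for every real $s$
the norm of $A(\ph)$ on $H^s(\T_1)$ is at most $C_s\|A\|_{|s|}$. Operators on
functions with zero mean in $x$ are matrices with $j,j'\ne0$; for them $\Id$ and
inverses refer to that subspace.

The truncation $\Pi_N$ keeps the coefficients with $\la\ell,j\ra\le N$,
respectively $\la\ell,j-j'\ra\le N$, and $\Pi_N^\bot:=\Id-\Pi_N$. We say that $g$
has {\em degree} at most $N$ if $\Pi_Ng=g$. Degrees add under products, and for
functions and matrices alike
\begin{equation}\label{smooth}
\|\Pi_Ng\|_{s+t}\le N^t\|g\|_s,\qquad
\|\Pi_N^\bot g\|_s\le N^{-t}\|g\|_{s+t}\qquad(t\ge0).
\end{equation}
For a family $g(\om)$ defined on a subset of $\R^d$, the symbol $\|g\|_s$ denotes
the supremum plus the Lipschitz constant of $\om\mapsto g(\om)$ in this norm.
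Inequalities \eqref{prod} and \eqref{smooth} hold for families too.

\subsection{Tame estimates}\label{sec:tame}

Consider maps between open subsets of finite products of the spaces
$C^\infty(\T^d\times\T_1)$, $\mathscr M$ and $\R$. Such a map $P$ is {\em smooth
tame} if it is $C^\infty$ and if $P$, as well as each of its differentials, locally
satisfies a bound $\|P(g)\|_s\le C_s(1+\|g\|_{s+\sigma})$ for all $s$, with $\sigma$
independent of $s$. By \cite[Part II, Section 2]{H}, this class is closed under
composition. It contains the nonlinear differential operators with smooth
coefficients, the map $(g,\Gamma)\mapsto g\circ\Gamma$, and the inversion of
diffeomorphisms $\Gamma$ of a torus. It also contains averages, $\pa_x^{-1}$, the
linear and bilinear operations of Section \ref{sec:spaces} and, by \eqref{prod}, the
map $A\mapsto(\Id+A)^{-1}$ for $\|A\|_0<1/2$.

Given $\gamma>0$, we denote by $(\Dom)^{-1}$ the Fourier multiplier with symbol
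$\chi(\gamma^{-1}|\ell|^d\om\cdot\ell)/(\ii\om\cdot\ell)$ for $\ell\neq0$, and $0$
for $\ell=0$. Here $\chi$ is smooth and even, vanishes near $0$, and equals $1$
outside $(-1,1)$. Each $\om$-derivative of the symbol is polynomially bounded in
$\ell$, so $(\om,g)\mapsto(\Dom)^{-1}g$ is smooth tame. If
\begin{equation}\label{DC}
|\om\cdot\ell|\ge\gamma|\ell|^{-d}\qquad\forall\ell\in\Z^d\setminus\{0\},
\end{equation}
then $\Dom(\Dom)^{-1}g=g-\la g\ra_\ph$.

\begin{lemma}\label{tame}
Let $\Omega\subset\R^d$ be a closed ball, and let $P(\fx;\om,\e)$ be smooth tame near
$\{0\}\times\Omega\times\{0\}$. There are $\sigma,\kappa>0$ such that, for
$0\le\e\le\kappa$ and Lipschitz families $\fx,g$ on any subset of $\Omega$ with
$\|\fx\|_\sigma\le2\kappa$,
\begin{align*}
\|P(\fx)\|_s&\le C_s(1+\|\fx\|_{s+\sigma}),\\
\|dP(\fx)[g]\|_s&\le C_s(\|g\|_{s+\sigma}+\|\fx\|_{s+\sigma}\|g\|_\sigma),\\
\|d^2P(\fx)[g,g]\|_s&\le C_s(\|g\|_{s+\sigma}+\|\fx\|_{s+\sigma}\|g\|_\sigma)\|g\|_\sigma .
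\end{align*}
If $P(0;\om,0)\equiv0$, then $\|P(\fx)\|_s\le C_s(\e+\|\fx\|_{s+\sigma})$.
\end{lemma}

\begin{proof}
By compactness, the tame bounds for the differentials of order at most three in
$(\fx,\om,\e)$ hold on one convex set
$\{\|\fx\|_\sigma\le2\kappa\}\times\Omega\times[0,\kappa]$. Rescaling the
increments, in which the differentials are multilinear, gives the stated form of
the bounds for fixed $\om$. The bounds for the Lipschitz constants, and the last
claim, follow from the mean value theorem.
\end{proof}

The second bound applies in particular to linear operators $g\mapsto P(\fx)g$ that
are smooth tame in $(\fx,g)$. Only finitely many maps $P$ occur below, and we use
the same $\sigma,\kappa$ for all of them.

\section{Integrable features of KdV}\label{sec:kdv}

We identify a sequence $(z_j)_{j\ne0}$ with the function $\sum z_je_j$. Parts (i)
and (ii) of the next theorem are from \cite{KP} (they are recalled in the
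introduction of \cite{KMo}). Part (iii) is contained in \cite[Theorem 1.2]{KMo}.

\begin{theorem}\label{birkhoff}{\bf (Birkhoff coordinates)}
There is a map $\Psi$ which is a real analytic diffeomorphism of $H^s_0$ for each
integer $s\ge0$, preserves $\mW$, and has the following properties.
\\
(i) $\|\Psi(z)\|_{L^2}=\|z\|_{L^2}$.
\\
(ii) $H_0\circ\Psi$ is a real analytic function of the actions
$I_j=|z_j|^2/(2\pi j)$, $j\ge1$. In the variables $z$, KdV reads
$\dot z_j=\ii\om_j^{kdv}(I)z_j$, where $\om_{-j}^{kdv}=-\om_j^{kdv}$ and
$\om_j^{kdv}=(2\pi j)^3-6I_j+O(|I|^2)$ for $j\ge1$.
\\
(iii) The sequence $(\om^{kdv}_j-(2\pi j)^3)_{j\ge1}$ is a real analytic function of
the actions with values in $\ell^2$.
\end{theorem}

We evaluate the frequencies only at $I_n=\nu_n$ for $n\in\Sp$, all other actions
being zero. We set $\om^{kdv}:=(\om_n^{kdv})_{n\in\Sp}$ and $\om_0^{kdv}:=0$. The
$\Sp$-gap potentials are the smooth functions
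$$
q(\ph,\cdot\,;\nu):=\Psi(z(\ph,\nu)),\qquad
z(\ph,\nu):=\sum_{n\in\Sp}\sqrt{2\pi n\nu_n}\,(e^{-\ii\ph_n}e_n+e^{\ii\ph_n}e_{-n}).
$$
From now on $\Omega\subset\R^d$ is a closed ball near which $-\om^{kdv}$ has an
analytic local inverse $\om\mapsto\nu(\om)$. Functions of $\nu$ are regarded as
functions of $\om$.

\subsection{The Floquet frame}

Let $\mL_q:=\Dom+\pa_x^3-6\pa_xq$ be the KdV operator linearized at $q$. Define
$\Phi(\ph)$ and the constant matrix $\mN$, for $n\in\Sp$ and $j\in\Sbot$, by
\begin{align*}
\Phi e_n&:=\pa_{\ph_n}q,&\Phi e_{-n}&:=\pa_{\nu_n}q,&\Phi e_j&:=d\Psi(z(\ph,\nu))[e_j],\\
\mN e_n&:=0,&\mN e_{-n}&:={\textstyle\sum_{n'\in\Sp}}(\pa_{\nu_n}\om^{kdv}_{n'})e_{n'},&
\mN e_j&:=-\ii\om_j^{kdv}e_j .
\end{align*}

\begin{lemma}\label{floquet}
The maps $\om\mapsto\Phi^{\pm1}$ are smooth with values in $\mathscr M$, and
\begin{equation}\label{LPhi}
\mL_q\Phi=\Phi(\Dom+\mN).
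\end{equation}
Moreover, for $k=\sum_{j\neq0}k_je_j$, $n\in\Sp$ and $j\in\Sbot$,
\begin{equation}\label{sympl}
\mW(\pa_{\nu_n}q,\Phi k)=k_n,\qquad \mW(\Phi k,\pa_{\ph_n}q)=k_{-n},\qquad
\mW(\Phi e_j,\overline{\Phi e_j})=\frac1{2\pi\ii j}.
\end{equation}
\end{lemma}

\begin{proof}
The translations $\tau_ag:=g(\cdot+a)$ are the flow of the Hamiltonian
$\frac12\int g^2dx$. Since $\Psi$ preserves this Hamiltonian and $\mW$, it commutes
with $\tau_a$. Put $A(\ph):=d\Psi(z(\ph,\nu))$ and $\vec n:=(n)_{n\in\Sp}$. From
$\tau_az(\ph,\nu)=z(\ph-2\pi a\vec n,\nu)$ we get
$\tau_aA(\ph)\tau_{-a}=A(\ph-2\pi a\vec n)$. Hence
$$
A_{jj'}(\ell)=0\qquad\text{unless}\qquad j-j'=-\vec n\cdot\ell .
$$
As an operator on $L^2$, $A$ is smooth in $(\ph,\nu)$, so
$|A_{jj'}(\ell)|\le C_s\la\ell\ra^{-s}$ for all $s$. These two facts give
$A\in\mathscr M$. They also hold for $A^{-1}$ and for all $\nu$-derivatives of
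$A^{\pm1}$. The matrix $A^{-1}\Phi$ differs from $\Id$ only in a finite block, which
is smooth and invertible. This proves the first claim.

Differentiating the equation $-\om^{kdv}(\nu)\cdot\pa_\ph q=\pa_x\nabla H_0(q)$ in
$\ph_n$ and $\nu_n$ gives \eqref{LPhi} on $e_{\pm n}$. Let $j\in\Sbot$.
Differentiate the KdV solutions of Theorem \ref{birkhoff}(ii) with respect to the
initial value of $z_{\pm j}$, at $z_{\pm j}=0$. The actions do not vary to first
order, so $e^{\ii\om_j^{kdv}t}\Phi(\ph+\om t)e_j$ solves the linearized equation.
This is \eqref{LPhi} on $e_j$. Finally, \eqref{sympl} holds because $A$ is real and
symplectic, $\mW(\pa_{\nu_n}z,\pa_{\ph_n}z)=1$ and $\mW(e_j,e_{-j})=(2\pi\ii j)^{-1}$.
\end{proof}

\subsection{Frequencies of KdV}\label{sec:freq}

By Theorem \ref{birkhoff}(iii), the following constant is finite, the norm being
the Lipschitz norm on $\Omega$:
$$
C_0:=1+\max_\Omega|\om|+8\sup_j\|\om_j^{kdv}-(2\pi j)^3\|_0 .
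$$
For $\ell\in\Z^d$ and distinct $j,j'\in\Z\setminus\S$ let
$\Delta^0_{\ell jj'}:=\om\cdot\ell-\om_j^{kdv}+\om_{j'}^{kdv}$. This analytic
function of $\nu$ does not vanish identically: its gradient at $\nu=0$ is $6\ell$,
and for $\ell=0$ its value at $\nu=0$ is $(2\pi)^3(j'^3-j^3)$. So its zero set has
measure zero. Let $\mathcal I$ be the set of such triples with
$|j^3-j'^3|\le C_0\la\ell\ra$. Since
\begin{equation}\label{cubes}
|j^3-j'^3|\ge\max\{|j-j'|,\ (j^2+j'^2)/2\}\qquad(j\ne j'),
\end{equation}
$\mathcal I$ contains at most $CM^{d+1}$ triples with $|\ell|\le M$, for $M\geq1$.
Define the compact set
$$
\Omega_0:=\big\{\om\in\Omega:\ \eqref{DC}\text{ holds, and }
|\Delta^0_{\ell jj'}|\ge\gamma\text{ for all }(\ell,j,j')\in\mathcal I
\text{ with }|\ell|\le C_0\big\}.
$$
Then $|\Omega\setminus\Omega_0|\to0$ as $\gamma\to0$.

\section{Nash-Moser theorem}

We look for a real function $u(\ph,x)$, with zero mean in $x$, for which
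\begin{equation}\label{Z1}
Z_1:=\Dom u-\pa_x\nabla H_\e(u)
\end{equation}
vanishes.

\begin{theorem}\label{NM}
Fix $\Omega$, $\gamma$ and $\bar s$. For all small $\e>0$ there is a compact set
$\Omega_\infty\subseteq\Omega_0$ and, for each $\om\in\Omega_\infty$, a smooth zero
$u$ of \eqref{Z1} such that $u(\om t,x)$ is linearly stable. As $\e\to0$, both
$|\Omega_0\setminus\Omega_\infty|$ and $\|u-q\|_{\bar s}$ tend to $0$, the latter
uniformly in $\om$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Cover $\Xi$ by finitely many sets $\nu(\Omega)$. For each $\gamma$, if $\e$ is below
a threshold depending on $\gamma$, then Theorem \ref{NM} applies to all these balls
and both quantities in it are at most $\gamma$. Let $\gamma=\gamma(\e)$ tend to $0$
so slowly that $\e$ stays below the threshold. Take for $\Xi_\e$ the intersection of
$\Xi$ with the union of the sets $\nu(\Omega_\infty)$.
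\end{proof}

The rest of the paper proves Theorem \ref{NM}. All constants may depend on
$f,\Sp,\Omega,\gamma$, and $o(1)$ refers to $\e\to0$.

The linearization of \eqref{Z1} at $u$ is
$$
\mL:=\Dom-\pa_xG,\qquad G:=-\pa_xa_2\pa_x+a_0,
$$
where $a_2:=1+\e f_{u_xu_x}$, $a_0:=6u+\e\big(f_{uu}-(f_{uu_x})_x\big)$, and $f$ is
evaluated at $(x,u,u_x)$. It acts on functions with zero mean in $x$. Since $G$ is
symmetric,
\begin{equation}\label{leibniz}
\Dom\mW(g,h)=\mW(\mL g,h)+\mW(g,\mL h).
\end{equation}
Put $T:=\pa_\ph u$ and $\eta(h):=\mW(h,T)$. For a row $g$ we denote by $\eta(g)$ the
matrix with columns $\eta(g_n)$. Then
\begin{gather}
\mL T=\pa_\ph Z_1,\qquad \eta(\mL h)=\Dom\eta(h)-\mW(h,\pa_\ph Z_1),\label{etaL}\\
\la\eta(T)\ra_\ph=0,\qquad\la\eta(Z_1)\ra_\ph=0.\label{means}
\end{gather}
The first line follows by differentiating \eqref{Z1} and from \eqref{leibniz}. The
matrix $\la\eta(T)\ra_\ph$ is antisymmetric because $\mW$ is, and symmetric by two
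integrations by parts in $\ph$, so it vanishes. The last identity follows from
$\eta(Z_1)=\eta(T)\om-\pa_\ph(H_\e(u))$.

\section{Reduction of the linearized operator up to order zero}\label{sec:red}

Let $\tn$ be the $d\times d$ matrix ${\rm diag}(n)_{n\in\Sp}$. For $u$ near $q$ define
$$
\xi(h):=\tn\,\mW(\pa_\nu q,h)-(\pa_\nu\om^{kdv})\,\mW(h,\pa_\ph q),\qquad
W:=\pa_\nu q\ \eta(\pa_\nu q)^{-1}.
$$
By \eqref{sympl}, $\eta(\pa_\nu q)=\Id$ at $u=q$. So $W$ is well defined, and
$\eta(W)=\Id$. We shall diagonalize, instead of $\mL$, the operator
\begin{equation}\label{Ltilde}
\widetilde\mL:=\mL+T\xi-W\tn\eta .
\end{equation}
At $u=q$, $\e=0$, formulas \eqref{LPhi} and \eqref{sympl} give
\begin{equation}\label{Lambda}
\Phi^{-1}\widetilde\mL\Phi=\Dom+\Lambda,\qquad\Lambda:={\rm diag}(\Lambda_j),\qquad
\Lambda_j:=\begin{cases}j,&j\in\S,\\-\ii\om_j^{kdv},&j\in\Sbot.\end{cases}
\end{equation}

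\begin{proposition}\label{red}
There are real numbers $m,c$, a real function $\rho(\ph)$, a matrix
$R\in\mathscr M$ and an invertible operator $Q$ such that, for $\om\in\Omega_0$,
\begin{equation}\label{conj}
\widetilde\mL Q=\rho\,Q\,(\mD+\Lambda+R),\qquad \mD:=m^{-1}\Dom-c\,\pa_x .
\end{equation}
The quantities $m,c,\rho,R$ and $Q^{\pm1}g$ are smooth tame functions of
$(u-q,\om,\e)$ and $g$, near $\{0\}\times\Omega\times\{0\}$. At $u=q$, $\e=0$ one has
$m=\rho=1$, $c=0$, $R=0$ and $Q=\Phi$.
\end{proposition}

\begin{proof}
All the objects below are built from the operations of Section \ref{sec:tame}, for
every $\om\in\Omega$, and so they are smooth tame. The conjugation identities are
claimed for $\om\in\Omega_0$.
\\[1mm]
{\sc Step 1: the highest order.} Define, in this order,
\begin{gather*}
\rho:=\Big(\int a_2^{-1/3}dx\Big)^{-3},\qquad m:=\la\rho\ra_\ph,\qquad
\alpha:=(\Dom)^{-1}(\rho/m),\qquad J:=(\rho/a_2)^{1/3},\\
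\beta_0:=\pa_x^{-1}J,\qquad b_0:=a_0J-(a_2J_x)_x-\Dom\beta_0,\qquad
c:=\frac1m\Big\la\int Jb_0\,dx\Big\ra_\ph,\\
\beta_1:=(\Dom)^{-1}\Big(\int Jb_0\,dx-c\rho\Big),\qquad\beta:=\beta_0+\beta_1 .
\end{gather*}
Then $\int J\,dx=1$, $J=1+\beta_x$, $a_2J^3=\rho$ and $1+\Dom\alpha=\rho/m$. Let
$$
\Gamma(\ph,x):=(\ph+\om\alpha(\ph),\,x+\beta(\ph,x)),\qquad
\mB k:=J\,(k\circ\Gamma),\qquad
b:=\Big(\frac{b_0-\Dom\beta_1}{\rho}\Big)\circ\Gamma^{-1}.
$$
By the choice of $\beta_1$ we have $\int J(b\circ\Gamma)\,dx=c$, that is,
$\int b\,dx=c$ for every $\ph$. Let $k$ have zero mean in $x$, and put
$F:=\pa_x^{-1}k$. Then $\mB k=\pa_x(F\circ\Gamma)$, and
\begin{align*}
\Dom(F\circ\Gamma)&=\tfrac\rho m(\Dom F)\circ\Gamma+(\Dom\beta)\,k\circ\Gamma,\\
-G\mB k&=\rho\,k_{xx}\circ\Gamma+\big((a_2J_x)_x-a_0J\big)\,k\circ\Gamma .
\end{align*}
In the second line the coefficient of $k_x\circ\Gamma$ is $(a_2J^3)_x/J=0$. The sum
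of the two lines is $\rho\,(m^{-1}\Dom F+k_{xx}-bk)\circ\Gamma$. Applying $\pa_x$, we
find
$$
\mL\mB=\rho\,\mB\mL_1,\qquad
\mL_1:=m^{-1}\Dom+\pa_x^3-\pa_xb=\mD+\pa_x^3-\pa_x(6q+3w_x),
$$
where $w:=\frac13\pa_x^{-1}(b-6q)$. At $u=q$, $\e=0$ we have $\Gamma={\rm id}$, $b=6q$
and $w=0$.
\\[1mm]
{\sc Step 2: the first order.} Let $\mL_0:=\mD+\pa_x^3-6\pa_xq$ and
$Y:=\Pi_0^\bot w\pa_x^{-1}$. On functions with zero mean,
$$
[\pa_x^3,Y]=\Pi_0^\bot(3w_x\pa_x+3w_{xx}+w_{xxx}\pa_x^{-1}),
$$
and the first two terms cancel $\mL_1-\mL_0=-3\pa_xw_x$. Hence
$\mL_1(\Id+Y)=(\Id+Y)\mL_0+R_1$, where
$$
R_1:=\Pi_0^\bot\big(w_{xxx}+(\mD w)\big)\pa_x^{-1}-\pa_x(6q+3w_x)Y+6Y\pa_xq .
$$
Each term is a smooth tame function with values in $\mathscr M$, because
$\pa_x^{-1}\pa_x=\Pi_0^\bot$ and
$\pa_xB\pa_x^{-1}=B\Pi_0^\bot+[\pa_x,B]\pa_x^{-1}$ for $B\in\mathscr M$. Also $R_1=0$
when $w=0$.
\\[1mm]
{\sc Step 3: the Floquet frame.} Put $Q:=\mB(\Id+Y)\Phi$. Since
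$\mL_0=\mL_q+\mD-\Dom$, identity \eqref{LPhi} yields \eqref{conj} with
$$
R:=\Phi^{-1}[\mD-\Dom,\Phi]+\Phi^{-1}(\Id+Y)^{-1}R_1\Phi
+(\rho Q)^{-1}(T\xi-W\tn\eta)Q+(\mN-\Lambda).
$$
The first two terms are smooth tame with values in $\mathscr M$, by Lemma
\ref{floquet}. The last one is a finite matrix. The operator $T\xi-W\tn\eta$ is a
finite sum of operators $g\otimes g'$, and a change of variables in the integral
gives
$$
(\rho\mB)^{-1}(g\otimes g')\mB=\big((\rho\mB)^{-1}g\big)\otimes(g'\circ\Gamma^{-1}).
$$
So the third term is smooth tame with values in $\mathscr M$ as well. At $u=q$,
$\e=0$, the first two terms vanish and the other two cancel, by \eqref{Lambda}.
\end{proof}

\section{Approximate inverse}\label{sec:inv}

Besides $u$, the iteration has three more unknowns: a row $V$ of $d$ real functions
with zero mean in $x$, a matrix $U$, and a constant diagonal matrix
$r={\rm diag}(r_j)$. The last two may be complex. We collect the unknowns in
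$$
\fx:=(u-q,\ V-\pa_\om q,\ U-\Id,\ r),
$$
and we want $Z_1$, defined in \eqref{Z1}, to vanish together with
\begin{equation}\label{Z23}
Z_2:=\mL V+T,\qquad Z_3:=(\mD+\Lambda+R)U-U(\mD+\Lambda+r).
\end{equation}
Set $\err(\fx):=\max\{\|Z_1\|_0^{1/2},\|Z_2\|_0,\|Z_3\|_0\}$. Differentiating
$\Dom q=\pa_x\nabla H_0(q)$ in $\om$ gives $\mL_q\pa_\om q+\pa_\ph q=0$. With
Proposition \ref{red} and Lemma \ref{tame}, this shows that
\begin{equation}\label{start}
\err(0)\le C\e^{1/2}.
\end{equation}
Put $\lambda_j:=\Lambda_j+r_j-2\pi\ii cj$ for $j\ne0$, $\lambda_0:=0$, and
$$
\Delta_{\ell jj'}:=\ii m^{-1}\om\cdot\ell+\lambda_j-\lambda_{j'},\qquad j,j'\in\Z .
$$
The operator $\mD+\Lambda+r$ multiplies the Fourier coefficient $(\ell,j)$ of a
function by $\Delta_{\ell j0}$. The commutator with it multiplies the entry
$A_{jj'}(\ell)$ of a matrix by $\Delta_{\ell jj'}$.

Let $N$ be large, $\tb>0$, and
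$$
\delta:=N^{-\tb},\qquad K:=N^{7/6},\qquad M:=N^{4/3},\qquad\tau:=d+2 .
$$
Throughout this section we assume the following.
\begin{itemize}
\item {\bf Ansatz.} {\em $\e\le\kappa$, and $\fx$ is a Lipschitz family on a subset of
$\Omega_0$, of degree at most $2N$, with $\|\fx\|_\sigma\le\kappa$ and
$\err(\fx)\le\delta$. On this subset}
\begin{equation}\label{melnikov}
|\Delta_{\ell jj'}|\ge M^{-\tau}\qquad\text{whenever}\quad(\ell,j-j')\ne0,\quad
\la\ell,j-j'\ra\le M .
\end{equation}
\end{itemize}
For a family $g$ of functions or matrices we write
$$
g\prec\theta\qquad\text{if}\qquad\|g\|_s\le C_sK^{s+\ta}\theta\quad\forall s\ge0 .
$$
The exponent $\ta$, which will be increased finitely many times, {\em depends
neither on $s$ nor on $\tb$}. The constants $C_s$ may depend on $\tb$. Neither $\ta$
nor $C_s$ depends on $N$, $\e$, $\fx$ or the set of parameters.

\begin{lemma}\label{rules}
Let $g\prec\theta$ and $g'\prec\theta'$, with $\theta\le1$, and let $P$ be one of our
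smooth tame maps.
\\
(i) $gg'\prec\theta\theta'$, $P(\fx)\prec1$ and $dP(\fx)[g]\prec\theta$. In particular,
linear operators with smooth tame dependence on $\fx$ preserve the relation
$\prec\theta$.
\\
(ii) If $\|g\|_\sigma\le\kappa$, then $P(\fx+g)-P(\fx)\prec\theta$ and
$P(\fx+g)-P(\fx)-dP(\fx)[g]\prec\theta^2$.
\\
(iii) $\Pi_Mg\prec\theta$ and $\Pi_M^\bot g\prec\theta\delta$.
\\
(iv) Division of the coefficients of $\Pi_Mg$ by the divisors in \eqref{melnikov}
preserves the relation $\prec\theta$.
\\
(v) $Z_1\prec\delta^2$, $Z_2\prec\delta$, $Z_3\prec\delta$ and $\eta(T)\prec\delta^2$.
\end{lemma}

\begin{proof}
By \eqref{smooth}, $\|\fx\|_{s+\sigma}\le\kappa(2N)^s$. So (i) and (ii) follow from
\eqref{prod}, Lemma \ref{tame} and Taylor's formula, and in fact
$\|P(\fx)\|_s\le C_sN^s$. For (iii) use \eqref{smooth} with $t=6\tb$, so that
$(K/M)^t=\delta$. The divisors in \eqref{melnikov} have Lipschitz constant at most
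$CM$, because $C_0<\infty$. Their inverses therefore have Lipschitz norm at most
$CM^{2\tau+1}$, which gives (iv). Next, with $t=12\tb$,
$$
\|Z_1\|_s\le K^s\|Z_1\|_0+K^{-t}\|Z_1\|_{s+t}\le K^s\delta^2+C_sN^s(N/K)^t
\le C_s'K^s\delta^2 .
$$
The same argument applies to $Z_2$. It applies to $Z_3$ as well, since $Z_3-RU$ has
degree at most $2N\le K$, so that $\Pi_K^\bot Z_3=\Pi_K^\bot(RU)$. Finally
$\Dom\eta(T)\prec\delta^2$ by \eqref{etaL}, and $\eta(T)$ has zero average by
\eqref{means}.
\end{proof}

\begin{lemma}\label{inverse}{\bf (Approximate inverse)}
Let $g$ be a real function with zero mean in $x$ such that $g\prec\theta\le1$ and
$\la\eta(g)\ra_\ph\prec\theta\delta$. Then there is a real function $h\prec\theta$, with
zero mean in $x$ and of degree at most $M$, such that $\mL h-g\prec\theta\delta$.
\end{lemma}

\begin{proof}
We write $\simeq$ for equality up to a term $\prec\theta\delta$. Put
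\begin{align*}
y&:=(\Dom)^{-1}\eta(g),& g_1&:=(\rho QU)^{-1}(g-W\tn y),\\
k_1&:=(\mD+\Lambda+r)^{-1}\Pi_Mg_1,& k&:=QUk_1 .
\end{align*}
All four are $\prec\theta$. By \eqref{conj} and \eqref{Z23},
$$
\widetilde\mL k=\rho Q(U\Pi_Mg_1+Z_3k_1)\simeq g-W\tn y .
$$
In view of \eqref{Ltilde} this says that
\begin{equation}\label{keq}
\mL k+T\xi(k)-W\tn(\eta(k)-y)\simeq g .
\end{equation}
Apply $\eta$ to \eqref{keq}. We have $\eta(\mL k)\simeq\Dom\eta(k)$ by \eqref{etaL},
and $\eta(T)\xi(k)\simeq0$, $\eta(W)=\Id$, $\eta(g)\simeq\Dom y$. Hence
$$
(\Dom-\tn)(\eta(k)-y)\simeq0 .
$$
The operator $\Dom-\tn$ has a smooth tame inverse, since
$|\ii\om\cdot\ell-n|\ge1$. So $\eta(k)\simeq y$, and \eqref{keq} becomes
$\mL k\simeq g-T\xi(k)$. Now let
$$
h_1:=k+T(\Dom)^{-1}\xi(k)-V\la\xi(k)\ra_\ph\prec\theta .
$$
Since $\mL(T\psi)=T\,\Dom\psi+(\pa_\ph Z_1)\psi$ for every $\psi(\ph)$, and
$\mL V=Z_2-T$,
$$
\mL h_1\simeq g-T\xi(k)+T\big(\xi(k)-\la\xi(k)\ra_\ph\big)+T\la\xi(k)\ra_\ph=g .
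$$
As $\mL$ and $g$ are real, $h:={\rm Re}\,\Pi_Mh_1$ has the required properties, by
Lemma \ref{rules}(iii).
\end{proof}

\section{Proof of Theorem \ref{NM}}

\subsection{The iteration}\label{sec:iter}

\begin{proposition}\label{step}{\bf (Iterative step)}
There is $\tb_0$ such that, for each $\tb\ge\tb_0$ and $N\ge N_*(\tb)$, the ansatz of
Section \ref{sec:inv} implies the following. There is a family $\fx_+$ of degree at
most $2M$, defined on the same set by formulas that do not involve $\tb$, such that
$$
\|\fx_+-\fx\|_0\le N^{-\tb/2},\qquad\err(\fx_+)\le M^{-\tb-1}.
$$
\end{proposition}

\begin{proof}
By \eqref{etaL} and \eqref{means}, $\la\eta(Z_1)\ra_\ph=0$ and
$\la\eta(Z_2)\ra_\ph\prec\delta^2$. So Lemma \ref{inverse} applies to $-Z_1$ and to
the components of $-Z_2$. It gives $\hat u\prec\delta^2$ and $\hat V\prec\delta$ with
$$
\mL\hat u+Z_1\prec\delta^3,\qquad\mL\hat V+Z_2\prec\delta^2 .
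$$
Let $\mR:=U^{-1}Z_3\prec\delta$ and $\hat r:={\rm diag}(\mR_{jj}(0))\prec\delta$. Define
$X_{jj'}(\ell):=-\mR_{jj'}(\ell)/\Delta_{\ell jj'}$ for the indices in
\eqref{melnikov}, and $X_{jj'}(\ell):=0$ otherwise. Then $X\prec\delta$ and
$[\mD+\Lambda+r,X]=\hat r-\Pi_M\mR$. Set
$$
u_+:=u+\hat u,\qquad V_+:=V+\hat V,\qquad U_+:=U(\Id+X),\qquad r_+:=r+\hat r .
$$
The degree of $\fx_+$ is at most $2N+M\le2M$, and $\fx_+-\fx\prec\delta$. If $\tb_0$ and
$N$ are large, this gives $\|\fx_+-\fx\|_0\le N^{-\tb/2}$ and
$\|\fx_+-\fx\|_\sigma\le\kappa$.

We mark with a subscript $+$ the objects computed from $\fx_+$. Since
$\hat u\prec\delta^2$, Lemma \ref{rules}(ii) shows that $a_2,a_0,m^{-1},c,R$ change by
terms $\prec\delta^2$, and that $Z_{1,+}-Z_1-\mL\hat u\prec\delta^4$. Therefore
$Z_{1,+}\prec\delta^3$, and
\begin{align*}
Z_{2,+}&=(Z_2+\mL\hat V)+(\mL_+-\mL)V_++\pa_\ph\hat u\prec\delta^2,\\
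Z_{3,+}&=U(\Pi_M^\bot\mR+\mR X-X\hat r)+[\mD_+-\mD,U_+]+(R_+-R)U_+\prec\delta^2 .
\end{align*}
Thus $\err(\fx_+)\le CK^\ta N^{-3\tb/2}$, with $\ta$ independent of $\tb$. For
$\tb\ge7\ta+9$ and large $N$ this is at most $N^{-4(\tb+1)/3}=M^{-\tb-1}$.
\end{proof}

Put $s_*:=\max\{\bar s,\sigma+1\}$, fix $\tb\ge\max\{\tb_0,4s_*+4\}$, and let
$$
N_0:=\e^{-1/(3\tb)},\qquad N_{p+1}:=N_p^{4/3}.
$$
We start from $\fx_0:=0$ on $\Omega_0$. By \eqref{start}, $\err(\fx_0)\le N_0^{-\tb}$ for
small $\e$. Given $\fx_p$ on $\Omega_p$, let $\Omega_{p+1}$ be the compact subset of
$\Omega_p$ on which $\fx_p$ satisfies \eqref{melnikov} with $M=N_{p+1}$. On this set let
$\fx_{p+1}:=(\fx_p)_+$, with $N=N_p$. By \eqref{smooth},
$$
\|\fx_{p+1}-\fx_p\|_{s_*}\le(2N_{p+1})^{s_*}N_p^{-\tb/2}\le N_p^{-2}.
$$
So, for small $\e$, the ansatz holds at every step, and
\begin{equation}\label{small}
\|\fx_p\|_{s_*}\le N_0^{-1}=o(1)\qquad\text{for all }p .
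\end{equation}
Suppose that, for some $\tb'\ge\tb$, we have $\err(\fx_p)\le N_p^{-\tb'}$ for all large
$p$. Proposition \ref{step}, applied with $\tb'$, gives the same bound with $\tb'+1$ for
all large $p$. Hence the errors, and with them the increments, decay faster than any
power of $N_p$. By \eqref{smooth}, $\fx_p$ converges in every norm $\|\cdot\|_s$ on
$\Omega_\infty:=\bigcap_p\Omega_p$. The limit is smooth, satisfies \eqref{small}, and
solves
$$
Z_1=0,\qquad Z_2=0,\qquad Z_3=0 .
$$

\subsection{Measure estimates}

We claim that $|\Omega_p\setminus\Omega_{p+1}|\le CN_{p+1}^{-1}$. Summing over $p$ then
gives $|\Omega_0\setminus\Omega_\infty|=o(1)$.

Write $M=N_{p+1}$. By \eqref{small} and Lemma \ref{tame}, the quantities $m-1$, $c$ and
$r$ attached to $\fx_p$ are $o(1)$ in Lipschitz norm, uniformly in $p$. Consider a
triple $(\ell,j,j')$ as in \eqref{melnikov}. If $j=j'$, then
$|\Delta_{\ell jj'}|\ge\frac12\gamma M^{-d}\ge M^{-\tau}$ by \eqref{DC}. If $j\ne j'$ and
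one of them is in $\S$, then $|{\rm Re}\,\Delta_{\ell jj'}|\ge\frac12$ by
\eqref{Lambda}. In the remaining case $j,j'\notin\S$ are distinct, and
\begin{equation}\label{ImD}
\|{\rm Im}\,\Delta_{\ell jj'}-\Delta^0_{\ell jj'}\|_0\le o(1)\,(\la\ell\ra+|j-j'|).
\end{equation}
We use \eqref{ImD}, \eqref{cubes} and the definition of $C_0$ in three subcases.
\begin{itemize}
\item If $(\ell,j,j')\notin\mathcal I$, then
$|\Delta^0_{\ell jj'}|\ge((2\pi)^3-1)|j^3-j'^3|$, so $|\Delta_{\ell jj'}|\ge1$.
\item If $(\ell,j,j')\in\mathcal I$ and $|\ell|\le C_0$, then
$|\Delta_{\ell jj'}|\ge\gamma/2$ by the definition of $\Omega_0$.
\item If $(\ell,j,j')\in\mathcal I$ and $|\ell|>C_0$, then
${\rm Im}\,\Delta_{\ell jj'}-\om\cdot\ell$ has Lipschitz constant at most
$C_0/4+o(1)|\ell|\le|\ell|/2$ on $\Omega_p$. So the points of $\Omega_p$ where
$|\Delta_{\ell jj'}|<M^{-\tau}$ meet each line parallel to $\ell$ in a set of diameter at
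most $4M^{-\tau}$. By Fubini's theorem they have measure at most $CM^{-\tau}$.
\end{itemize}
Only the last subcase removes parameters, and it involves at most $CM^{d+1}$ triples.
Since $\tau=d+2$, the claim follows.

\subsection{Linear stability}

Fix $\om\in\Omega_\infty$ and consider the limit $(u,V,U,r)$. Let $w_j:=QUe_j$. The
equations $Z_1=Z_2=0$, $Z_3=0$ and \eqref{conj} give
\begin{equation}\label{frame}
\mL T=0,\qquad\mL V=-T,\qquad\widetilde\mL w_j=\rho\lambda_jw_j .
\end{equation}
By \eqref{etaL} and \eqref{means}, $\eta\mL=\Dom\,\eta$ and $\eta(T)=0$.
\\[1mm]
{\sc The coordinates.} We have $w_j(\ph,\cdot)=\mathcal Q(\ph)e_j$, where
$$
\mathcal Q(\ph):=\mB_\ph\,A(\ph+\om\alpha(\ph)),\qquad A:=(\Id+Y)\Phi U,\qquad
\mB_\ph k:=(1+\beta_x)\,k(x+\beta(\ph,x)).
$$
The map $\mB_\ph$ preserves $\mW$. The operators $\mathcal Q(\ph)^{\pm1}$ are bounded on
each $H^s_0$, $s\ge0$, uniformly in $\ph$, and on $L^2$ also uniformly in $\e$. By
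\eqref{small} and Lemma \ref{tame}, $\|A-\Phi\|_1$, $\|\alpha\|_1$ and $\|\beta\|_1$ are
$o(1)$. Hence, uniformly in $(\ph,x)$,
$$
T_n=w_n+o(1),\qquad V=(w_{-n})_{n\in\Sp}\,\pa_\om\nu+o(1).
$$
As $\pa_\om\nu$ is invertible, the components of $\mathcal Q^{-1}T$ and $\mathcal Q^{-1}V$
along $e_j$, $j\in\S$, form an invertible $2d\times2d$ matrix. So
\begin{equation}\label{coord}
h=T\psi+Vy+\sum_{j\in\Sbot}z_jw_j
\end{equation}
defines coordinates with the equivalence of norms required in the introduction.
\\[1mm]
{\sc The exponents are imaginary.} Let $j\in\Sbot$, so that
${\rm Re}\,\lambda_j={\rm Re}\,r_j=o(1)$. Apply $\eta$ to the last equation in
\eqref{frame}. The $n$-th component $\eta_n$ of $\eta(w_j)$ satisfies
$\Dom\eta_n=(n+\rho\lambda_j)\eta_n$. Thus
$\Dom|\eta_n|^2=2(n+\rho\,{\rm Re}\,\lambda_j)|\eta_n|^2$, and averaging over $\ph$ gives
$\eta(w_j)=0$. Consequently
$$
\mL w_j=\rho\lambda_jw_j-T\xi(w_j).
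$$
By \eqref{leibniz} and $\eta(w_j)=0$, the function
$\zeta_j:=2\pi\ii j\,\mW(w_j,\overline{w_j})$ satisfies
$$
\Dom\zeta_j=2\rho\,({\rm Re}\,\lambda_j)\,\zeta_j .
$$
The form $\mW$ is bounded on $H^{-1/2}_0$, the operator $A(\ph)-\Phi(\ph)$ is $o(1)$ on
this space, and $\|e_j\|_{H^{-1/2}}^2=1/|j|$. So \eqref{sympl} gives $\zeta_j=1+o(1)$,
uniformly in $j$ and $\ph$. Averaging the last equation yields ${\rm Re}\,\lambda_j=0$.
\\[1mm]
{\sc The linearized equation.} In \eqref{coord} replace $w_j$ by
$\tilde w_j:=e^{-m\lambda_j\alpha(\ph)}w_j$. These factors have modulus one, so the
equivalence of norms is unaffected. Since $\rho=m(1+\Dom\alpha)$,
$$
\mL\tilde w_j=m\lambda_j\tilde w_j-T\xi(\tilde w_j).
$$
Inserting this and \eqref{frame} into the linearized equation, we obtain
$$
\dot\psi=y+\xi\Big(\sum_{j\in\Sbot}z_j\tilde w_j\Big),\qquad\dot y=0,\qquad
\dot z_j=-m\lambda_jz_j .
$$
Each coordinate is the pairing of $h$ with a smooth function of $(\ph,x)$, so the
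computation is valid for every weak solution $h\in C(\R,L^2)$. This is \eqref{stab},
with $\mu_j:=\ii m\lambda_j\in\R$. Theorem \ref{NM} is proved. \qed

\end{document}
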